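\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\oc{\mathcal{O}}
\def\ic{\mathcal{I}}
\def\dc{\mathcal{D}}
\def\vol{\operatorname{vol}}

\begin{document}

\title{\textbf{Generalized Okounkov Bodies\\ without Extension Theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng used positive currents to attach a convex body to a big $(1,1)$-class on a compact K\"ahler manifold. We give short proofs of his two main theorems on this body. The first says that for a big line bundle it is the usual Okounkov body. The second says that on a K\"ahler surface it is a polygon with at most $2\rho+2$ vertices, whose area is half the volume of the class. We treat the existence of a current with given singularities as a numerical question on a blow-up. No section or current has to be extended from a subvariety, and the volume function is never differentiated.

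\medskip
\noindent\textbf{Keywords.} Generalized Okounkov body, positive current, Lelong number, Nakai--Moishezon criterion, Zariski decomposition
\end{abstract}

\section{Introduction}

Okounkov's convex bodies \cite{Oko96} became a general tool for big line bundles through the work of Lazarsfeld and Musta\c{t}\u{a} \cite{LM09} and of Kaveh and Khovanskii \cite{KK12}. The paper \cite{LM09} asks for an analogue for transcendental classes, and Deng \cite{Den17} constructed one.

Here are the two constructions. Let $X$ be a connected compact K\"ahler manifold of dimension $n$, with a flag
$$
Y_\bullet:\ X=Y_0\supset Y_1\supset\dots\supset Y_n=\{p\}
$$
of irreducible subvarieties, $Y_i$ being of codimension $i$ and smooth at $p$. Take coordinates at $p$ with $Y_i=\{z_1=\dots=z_i=0\}$. For a non-zero holomorphic germ $h$, let $\mu(h)\in\mathbb{N}^n$ be the lexicographically smallest exponent in its Taylor series. This is a valuation, and it applies to sections of line bundles through any local trivialization. If $X$ is projective and $L$ is big, the \emph{Okounkov body} $\Delta(L)$ is the closed convex hull of the set of \emph{valuative points}
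$$
S(L)=\{\mu(\sigma)/m\mid m\geq1,\ 0\neq\sigma\in H^0(X,mL)\}.
$$

Now let $T$ be a closed positive $(1,1)$-current with analytic singularities, and let $\nu_1(T)$ be its generic Lelong number along $Y_1$. Restricting $T-\nu_1(T)[Y_1]$ to $Y_1$ near $p$ and repeating, one gets a vector $\nu(T)\in\mathbb{R}^n$. The \emph{generalized Okounkov body} $\Delta(\alpha)$ of a big class $\alpha\in H^{1,1}(X,\mathbb{R})$ is the closure of the set of the vectors $\nu(T)$ for all such $T\in\alpha$.

Our purpose is to give simpler proofs of the following results, which are Theorem 1.1, Corollary 1.2 and Theorem 1.3 of \cite{Den17}.

\begin{thm}\label{comparison}
If $L$ is a big line bundle on a smooth projective variety $X$, then for every flag $Y_\bullet$
$$
\Delta(c_1(L))=\Delta(L)=\overline{S(L)}.
$$
\end{thm}

\begin{cor}\label{valuative}
Every rational interior point of $\Delta(L)$ is valuative.
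\end{cor}

On surfaces the body can be described completely. We write $\rho(X)$ for the Picard number. For a big class $\alpha$, the non-K\"ahler locus $E_{nK}(\alpha)$ is the set of points where all K\"ahler currents in $\alpha$ have positive Lelong number. The volume $\vol_X(\alpha)$ is the supremum of $\int_XT_{\rm ac}^n$ over the positive currents $T\in\alpha$, where $T_{\rm ac}$ is the absolutely continuous part.

\begin{thm}\label{surface}
Let $\alpha$ be a big class on a compact K\"ahler surface $X$. Consider the flag given by an irreducible curve $C$ and a smooth point $x$ of $C$, and put
$$
s=\sup\{t>0\mid \alpha-tC\text{ is big}\},\quad
a=\sup\{t\in(0,s)\mid C\subseteq E_{nK}(\alpha-tC)\},
$$
with $\sup\emptyset=0$. Then $a<s$, and $a=0$ if $C$ is nef. There are continuous piecewise linear functions $0\leq f\leq g$ on $[a,s]$, with $f$ convex and non-decreasing and $g$ concave, such that
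$$
\Delta(\alpha)=\{(t,y)\mid a\leq t\leq s,\ f(t)\leq y\leq g(t)\}.
$$
This polygon has at most $2\rho(X)+2$ vertices, and
$$
\vol_X(\alpha)=2\vol_{\mathbb{R}^2}(\Delta(\alpha)).
$$
\end{thm}

In \cite{Den17} both theorems are proved by extension from the flag. For Theorem \ref{comparison}, a section on the curve $Y_{n-1}$ is lifted to $X$ by repeated use of the Ohsawa--Takegoshi theorem. For Theorem \ref{surface}, K\"ahler currents are extended from $C$ by Richberg gluing, following \cite{CT14}. One then passes to big classes by means of the theorem of Collins and Tosatti on null loci \cite{CT15} and Boucksom's divisorial Zariski decomposition \cite{Bou04}, and finds the area by integrating a formula for the derivative of the volume. Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite{DRWXZ} have since proved the volume identity in all dimensions; see also \cite[\S10.4]{Xia26}. Their proof again uses an extension theorem for currents and a derivative formula, that of \cite{WN24}. We do not address that more general identity.

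Our method is to work with the singularity type of $T$ alone. It determines $\nu(T)$, and whether it occurs in a class can be tested on a blow-up (Lemmas \ref{value} and \ref{test}). Theorem \ref{comparison} then comes down to choosing a section of a very ample bundle that does not vanish at a given point. In Theorem \ref{surface}, the extension theorem is replaced by a computation of intersection numbers for one explicit ideal,
$$
(z,w)(z,w^2)\cdots(z,w^k),\qquad\text{where } C=\{z=0\}\text{ near }x.
$$
The singular points of $C$ and the sign of $C^2$ play no role. The area is a telescoping sum over trapezoids. Beyond textbook material we use only the three general theorems of Section \ref{positivity}, on which \cite{Den17} also relies, and Theorem \ref{comparison} needs none of them.

Several ingredients are borrowed. Resolving analytic singularities is standard \cite{Bou02}, and is applied to Okounkov bodies in \cite{Xia21,DRWXZ}. Harbourne \cite{Har03} constructed nef divisors by blowing up infinitely near points along a curve, in order to bound Seshadri constants; Proposition \ref{key} adapts his device to prescribe Lelong numbers. The formulas for $f$ and $g$ are those of \cite[Theorem 6.4]{LM09}. We reprove what we need of the Zariski decomposition by Bauer's method \cite{Bau09}, and follow K\"uronya, Lozovanu and Maclean \cite[\S2]{KLM12} for its piecewise linearity.

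\section{Technical preliminaries}

Currents are closed and of bidegree $(1,1)$, and $dd^c\log|h|=[\operatorname{div}h]$. Curves are irreducible. Divisors are finite sums with real coefficients, ordered coefficientwise, and we denote a divisor and its class by the same letter.

\subsection{Currents with analytic singularities}

Let $\ic\subseteq\oc_X$ be a non-zero coherent ideal and let $c>0$ be real. A positive current has \emph{type $(\ic,c)$} if its local plurisubharmonic (psh) potentials are of the form
$$
c\log\max_j|h_j|+O(1),
$$
where the $h_j$ are local generators of $\ic$. It has \emph{analytic singularities} if it has some type.

\begin{lem}\label{value}
If $T$ has type $(\ic,c)$ and the non-zero germs $h_j$ generate $\ic$ at $p$, then $\nu(T)=c\min_j\mu(h_j)$, the minimum being lexicographic.
\end{lem}

\begin{proof}
Let $m$ be the least order of vanishing of the $h_j$ along $Y_1$, so that $\nu_1(T)=cm$. A potential of $T-cm[Y_1]$ equals $c\log\max_j|h_j/z_1^m|+O(1)$ off $Y_1$. The same is true on $Y_1$, since an inequality between psh functions that holds almost everywhere holds everywhere. Put $h_j'=(h_j/z_1^m)|_{Y_1}$. Then $h'_j\neq0$ exactly when $h_j$ has order $m$ along $Y_1$, and in that case $\mu(h_j)=(m,\mu(h_j'))$. We conclude by induction on $n$.
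\end{proof}

\begin{lem}\label{test}
Let $\pi:X'\to X$ be a proper modification with $X'$ normal, such that $\ic\cdot\oc_{X'}=\oc_{X'}(-E)$ for a Cartier divisor $E$.
\begin{enumerate}[\upshape (i)]
\item If $\alpha$ contains a positive current of type $(\ic,c)$, then $\pi^*\alpha-cE$ has non-negative degree on every curve of $X'$.
\item If $X'$ is smooth and $\pi^*\alpha-cE$ is K\"ahler, then $\alpha$ contains a K\"ahler current of type $(\ic,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
A local equation $e$ of $E$ satisfies $\log\max_j|h_j\circ\pi|=\log|e|+O(1)$.

(i) If $\varphi$ is a local potential of the current, then $\varphi\circ\pi-c\log|e|$ is psh off $E$ and locally bounded on $X'$. As $X'$ is normal, it extends to a locally bounded psh function \cite{GR56}. Pulled back to the normalization of a curve $\Gamma$, these functions are the potentials of a positive measure of mass $(\pi^*\alpha-cE)\cdot\Gamma$.

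(ii) Take a smooth form $\theta\in\alpha$ and a K\"ahler form $\omega'\in\pi^*\alpha-cE$, and write $\omega'+c[E]=\pi^*\theta+dd^cu$. Locally $u=c\log|e|+O(1)$. On the dense Zariski open subset of $X$ over which $\pi$ is an isomorphism, $u$ is therefore a $\theta$-psh function equal to $c\log\max_j|h_j|+O(1)$. It extends to $X$ with the same bounds. The current $\theta+dd^cu$ is K\"ahler because $\omega'$ dominates the pull-back of a K\"ahler form on $X$.
\end{proof}

\subsection{Positivity on K\"ahler surfaces}\label{positivity}

In this subsection $X$ is a compact K\"ahler surface and $\omega$ is a K\"ahler class. A class is \emph{nef} if it is a limit of K\"ahler classes, and \emph{big} if it contains a K\"ahler current. Bigness is an open condition, preserved by adding effective divisors. We quote three results.

\begin{thm}[Demailly \cite{Dem92}]\label{regularization}
The class of a K\"ahler current $T$ contains a positive current with analytic singularities whose Lelong numbers are at most those of $T$. The class of a positive current whose Lelong numbers vanish outside a finite set is nef.
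\end{thm}

\begin{thm}[Buchdahl \cite{Buc99}, Lamari \cite{Lam99}]\label{NM}
A class $\gamma\in H^{1,1}(X,\mathbb{R})$ is K\"ahler if $\gamma^2>0$, $\gamma\cdot\omega>0$ and $\gamma\cdot\Gamma>0$ for every curve $\Gamma$.
\end{thm}

\begin{thm}[Boucksom \cite{Bou02}, Demailly--P\u{a}un \cite{DP04}]\label{nefvolume}
A nef class $P$ has volume $P^2$, and is big if $P^2>0$.
\end{thm}

The first two will be used in the following forms.

\begin{lem}\label{split}
A positive current $T\in\gamma$ with analytic singularities can be written $T=[D]+R$, where $D\geq0$, the class $\gamma-D$ is nef, and $R\geq0$ has locally bounded potentials outside a finite set. Every big class is the sum of a K\"ahler class and an effective divisor.
\end{lem}

\begin{proof}
Let $T$ have type $(\ic,c)$. Factor $\ic$ as $\oc_X(-G)$ times an ideal with finitely many zeros, and take $D=cG$. The class of $R$ is nef by Theorem \ref{regularization}. If $\gamma$ is big, the same theorem provides such a current in $\gamma-\epsilon\omega$ for small $\epsilon>0$, and then $\gamma-D$ is K\"ahler.
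\end{proof}

\begin{lem}\label{criterion}
Let $\gamma=P+F$ with $P$ nef and $F$ an effective divisor. If $\gamma$ is non-negative on every curve, then $\gamma$ is nef and $\gamma^2\geq P^2$. If $\gamma$ is positive on every curve and $P^2>0$, then $\gamma$ is K\"ahler.
\end{lem}

\begin{proof}
We have $\gamma^2\geq\gamma\cdot P\geq P^2\geq0$ and $\gamma\cdot\omega\geq0$. So Theorem \ref{NM} applies to $\gamma+\epsilon\omega$ for all $\epsilon>0$. In the second case it applies to $\gamma$ itself, since $\gamma^2>0$ forces $\gamma\cdot\omega\neq0$ by the Hodge index theorem.
\end{proof}

\section{Relation with the algebraic case}

\begin{proof}[Proof of Theorem \ref{comparison}]
Taking products of powers of sections shows that $S(L)$ is stable under rational convex combinations. Hence $\overline{S(L)}$ is convex and equals $\Delta(L)$. The currents $\frac1m[\operatorname{div}\sigma]$ show that $S(L)\subseteq\Delta(c_1(L))$. It remains to prove that $\nu(T)\in\overline{S(L)}$ for every positive current $T\in c_1(L)$ of type $(\ic,c)$.

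The ideal $\ic$ is algebraic by GAGA. Let $\pi:X'\to X$ be its normalized blow-up, with $\ic\cdot\oc_{X'}=\oc_{X'}(-E)$. By Lemma \ref{test}(i), $\pi^*L-cE$ is nef. By Kodaira's lemma \cite[\S2.2]{Laz04}, $\pi^*L-\frac1qB$ is ample for some effective Cartier divisor $B$ and some integer $q\geq1$. Ampleness is open, and the sum of a nef class and an ample class is ample \cite[\S1.4]{Laz04}. So, near the segment from $(c,0)$ to $(0,1/q)$, we find pairs $(u,v)$ of positive rational numbers, arbitrarily close to $(c,0)$, such that
$$
A=\pi^*L-uE-vB\quad\text{is ample}.
$$

Since $\pi$ is proper, the valuation $\mu$ of $\mathbb{C}(X)=\mathbb{C}(X')$ has a centre $p'\in X'$ over $p$. Thus $\mu\geq0$ on $\oc_{X',p'}$, and $\mu=0$ on its units. Let $e$ and $b$ be equations of $E$ and $B$ at $p'$, and let $h_j$ be algebraic generators of $\ic$ at $p$. The quotients $h_j/e$ are regular at $p'$ and one of them is a unit, so Lemma \ref{value} gives $\nu(T)=c\mu(e)$.

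For $m$ large and divisible, choose a section of $mA$ that does not vanish at $p'$, and multiply it by the canonical section of $muE+mvB$. As $\pi_*\oc_{X'}=\oc_X$, the product is the pull-back of some $\sigma\in H^0(X,mL)$. At $p'$ it is a unit times $e^{mu}b^{mv}$. Hence
$$
u\mu(e)+v\mu(b)=\mu(\sigma)/m\in S(L),
$$
and the left side tends to $\nu(T)$ as $(u,v)\to(c,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{valuative}]
Since $S(L)$ is dense in $\Delta(L)$, an interior point lies in an $n$-simplex with vertices in $S(L)\subseteq\mathbb{Q}^n$. If the point is rational, so are its barycentric coordinates, and it belongs to $S(L)$.
\end{proof}

\section{Generalized Okounkov bodies on K\"ahler surfaces}

From now on $X$, $\alpha$, $C$ and $x$ are as in Theorem \ref{surface}.

\subsection{Currents with prescribed valuation}

The next proposition takes the place of the extension theorem.

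\begin{proposition}\label{key}
Let $\kappa$ be a K\"ahler class and $y$ a rational number with $0<y<\kappa\cdot C$. Then $\kappa$ contains a K\"ahler current $R$ of some type $(\ic,c)$, with $c$ rational, such that $\nu(R)=(0,y)$.
\end{proposition}

\begin{proof}
Take coordinates $(z,w)$ centred at $x$ with $C=\{z=0\}$, and put
$$
\ic=\prod_{j=1}^k(z,w^j),\qquad c=\frac{2y}{k(k+1)},
$$
with $\ic=\oc_X$ away from $x$. Since $kc\to0$, we can fix $k$ so large that $\kappa-kcC$ is K\"ahler. One monomial generator of $\ic$ is $w^{k(k+1)/2}$, and the others are divisible by $z$. By Lemma \ref{value}, any current of type $(\ic,c)$ has valuation vector $(0,y)$.

Let $\pi:X'\to X$ be the composition of $k$ blow-ups, each at the point over $x$ of the strict transform of $C$. Let $E_j$ be the total transform on $X'$ of the $j$-th exceptional curve, so that $E_i\cdot E_j=-\delta_{ij}$. The components of $\pi^{-1}(C)$ are
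$$
E_1-E_2,\ \dots,\ E_{k-1}-E_k,\ E_k,\quad\text{and}\quad C'=\pi^*C-E_1-\dots-E_k.
$$
The first blow-up $z=z'w$ turns $(z,w^j)$ into $w\cdot(z',w^{j-1})$. By induction, $(z,w^j)$ becomes the ideal of $E_1+\dots+E_j$ on $X'$, and $\ic$ becomes the ideal of
$$
E=kE_1+(k-1)E_2+\dots+E_k.
$$
By Lemma \ref{test}(ii), it suffices to show that $\gamma=\pi^*\kappa-cE$ is K\"ahler. Write
$$
\gamma=\pi^*(\kappa-kcC)+c\,(k\pi^*C-E).
$$
The first term is nef with positive square. The second is supported on $\pi^{-1}(C)$, and is effective because $z^k\in\ic$. So $\gamma$ is positive on every curve not contained in $\pi^{-1}(C)$. On the remaining curves,
$$
\gamma\cdot(E_j-E_{j+1})=\gamma\cdot E_k=c>0,\qquad \gamma\cdot C'=\kappa\cdot C-y>0.
$$
Thus $\gamma$ is K\"ahler by Lemma \ref{criterion}, applied on the K\"ahler surface $X'$.
\end{proof}

We can now describe $\Delta(\alpha)$ by divisors alone. Let $\dc$ (resp.\ $\dc^\circ$) be the set of effective divisors $D$ such that $\alpha-D$ is nef (resp.\ K\"ahler). By Lemma \ref{split}, $\dc^\circ\neq\emptyset$. Clearly
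\begin{equation}\label{segment}
(1-\delta)D+\delta D'\in\dc^\circ\qquad\text{for } D\in\dc,\ D'\in\dc^\circ,\ 0<\delta\leq1.
\end{equation}
Write $D\in\dc$ as $tC+F$, where $F$ does not contain $C$, and attach to it the vertical segment
$$
J(D)=\{t\}\times\big[\,(F\cdot C)_x,\ (F\cdot C)_x+(\alpha-D)\cdot C\,\big].
$$
Here $(F\cdot C)_x$ is the local intersection number at $x$. The upper end of $J(D)$ is at height
\begin{equation}\label{upper}
(\alpha-tC)\cdot C-\sum_{x'\neq x}(F\cdot C)_{x'}.
\end{equation}
So for fixed $t$ the segment grows at both ends when $F$ decreases.

\begin{proposition}\label{union}
$\Delta(\alpha)=\overline{\bigcup_{D\in\dc}J(D)}=\overline{\bigcup_{D\in\dc^\circ}J(D)}$.
\end{proposition}

\begin{proof}
Let $T=[D]+R\in\alpha$ be as in Lemma \ref{split}, with $D=tC+F\in\dc$. On the normalization of $C$, the current $R$ induces a positive measure of total mass $(\alpha-D)\cdot C$. If $y$ is its mass at $x$, then $\nu(T)=(t,(F\cdot C)_x+y)\in J(D)$.

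Conversely, let $D\in\dc^\circ$ have rational coefficients, and take $R\in\alpha-D$ from Proposition \ref{key}. Then $[D]+R$ has type $(\ic^{mc}\cdot\oc_X(-mD),1/m)$ for divisible $m$. As $y$ varies, the valuation vectors of these currents are dense in $J(D)$, so $J(D)\subseteq\Delta(\alpha)$. By (\ref{segment}) and the openness of the K\"ahler cone, every member of $\dc$ is a limit of such rational divisors, supported on a fixed finite set of curves. The ends of $J(D)$ are affine in $D$, so both equalities follow.
\end{proof}

\subsection{Zariski decomposition}

The longest segments come from the smallest divisors. Their properties are known \cite{Bou04}, but Bauer's method \cite{Bau09} gives them quickly.

\begin{lem}\label{zariski}
Let $\gamma$ be a big class. Among the effective divisors $D$ with $\gamma-D$ nef there is a least one, $N=N(\gamma)$. With $Z=\gamma-N$ we have:
\begin{enumerate}[\upshape (i)]
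\item the components of $N$ are orthogonal to $Z$, and their intersection matrix is negative definite;
\item every positive current $T\in\gamma$ satisfies $T\geq[N]$, and $\vol_X(\gamma)=Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Call these divisors $D$ \emph{competitors}. By Lemma \ref{split} there is one, $D_0$, such that $\gamma-D_0$ contains a K\"ahler form $\omega_0$. Let $D''$ be the coefficientwise minimum of two competitors $D$ and $D'$. Any curve $\Gamma$ is absent from $D-D''$ or from $D'-D''$, so $(\gamma-D'')\cdot\Gamma\geq0$. By Lemma \ref{criterion}, $D''$ is a competitor. The competitors $\leq D_0$ form a compact set, and one with the smallest sum of coefficients is therefore the least of all competitors.

(i) If $Z\cdot\Gamma>0$ for a component $\Gamma$ of $N$, then $Z+\epsilon\Gamma$ is nef for small $\epsilon>0$ by Lemma \ref{criterion}, contradicting minimality. The same lemma gives $Z^2\geq(\gamma-D_0)^2>0$. By the Hodge index theorem, a divisor $F$ supported on $N$ with $F^2\geq0$ then has class zero. So $N\pm\epsilon F$ are both competitors, and $F=0$.

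(ii) Apply Theorem \ref{regularization} to the K\"ahler current $T_\delta=(1-\delta)T+\delta(\omega_0+[D_0])$, and Lemma \ref{split} to the result. This gives a competitor whose coefficients are at most the generic Lelong numbers of $T_\delta$. The same bound then holds for $N$. Letting $\delta\to0$, we get $T\geq[N]$ from Siu's decomposition. So $T\mapsto T-[N]$ is a bijection onto the positive currents in $Z$. It preserves $T_{\rm ac}$, whence $\vol_X(\gamma)=\vol_X(Z)=Z^2$ by Theorem \ref{nefvolume}.
\end{proof}

\subsection{The polygon and its area}

\begin{proof}[Proof of Theorem \ref{surface}]
The class $\alpha-tC$ is big exactly for $t<s$. For $0\leq t<s$ put
$$
N_t=N(\alpha-tC),\qquad Z_t=\alpha-tC-N_t.
$$

(i) \emph{The interval.} Let $a_0$ be the coefficient of $C$ in $N_0$. In any member of $\dc^\circ$ the coefficient of $C$ lies in $[a_0,s)$; in particular $a_0<s$. By minimality $N_t=N_0-tC$ and $Z_t=Z_0$ for $0\leq t\leq a_0$. So $C\subseteq E_{nK}(\alpha-tC)$ for $0\leq t<a_0$, by Lemma \ref{zariski}(ii).

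Let $a_0<t<s$. Lemma \ref{split} gives $D'\in\dc^\circ$ with $D'\geq tC$. By (\ref{segment}), the segment from $N_0$ to $D'$ contains a member of $\dc^\circ$ in which $C$ has coefficient exactly $t$. Thus $\alpha-tC=\kappa+F$, with $\kappa$ K\"ahler and $F\geq N_t$ not containing $C$. It follows that
\begin{equation}\label{inside}
C\not\subseteq E_{nK}(\alpha-tC),\qquad C\not\subseteq\operatorname{Supp}N_t,\qquad Z_t\cdot C\geq\kappa\cdot C>0.
\end{equation}
Hence $a=a_0$. If $C$ is nef, so is $Z_0+aC$, and the minimality of $N_0$ gives $a=0$.

(ii) \emph{Piecewise linearity.} For $a\leq t\leq u<s$, minimality gives $N_t\leq N_u+(u-t)C$. As $N_t$ does not contain $C$, this means $N_t\leq N_u$. Minimality and the convexity of the nef cone also show that the coefficients of $N_t$ are convex in $t$. Being convex and non-decreasing, they are continuous on $[a,s)$.

For $a<t<s$, the classes of $C$ and of the components of $N_t$ are linearly independent, by Lemma \ref{zariski}(i) and (\ref{inside}). So $N_t$ has at most $\rho(X)-1$ components. Since its support increases with $t$, there is a subdivision
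$$
a=t_0<t_1<\dots<t_r=s,\qquad r\leq\rho(X),
$$
such that $N_t$ has a constant set $\Sigma_i$ of components on $(t_{i-1},t_i)$. There $N_t$ solves the invertible linear system
\begin{equation}\label{system}
N_t\cdot\Gamma=(\alpha-tC)\cdot\Gamma\qquad(\Gamma\in\Sigma_i),
\end{equation}
so it is affine in $t$. Define $N_s$ and $Z_s$ as limits. By continuity, on the whole closed interval $[t_{i-1},t_i]$ the divisor $N_t$ is affine in $t$, is supported on $\Sigma_i$, and satisfies (\ref{system}).

(iii) \emph{The shape.} Put
$$
f(t)=(N_t\cdot C)_x,\qquad g(t)=f(t)+Z_t\cdot C.
$$
By (ii) and (\ref{upper}), both are affine on each $[t_{i-1},t_i]$, $f$ is convex and non-decreasing, and $g$ is concave. For $a\leq t<s$, the divisor $tC+N_t$ is the least member of $\dc$ in which $C$ has coefficient $t$. Its segment $\{t\}\times[f(t),g(t)]$ therefore contains every segment $J(D)$ over $t$. All segments $J(D)$ with $D\in\dc^\circ$ lie over $[a,s)$, by (i). So Proposition \ref{union} shows that $\Delta(\alpha)$ is the region between the graphs of $f$ and $g$ over $[a,s]$. Its vertices lie over the $t_i$, and there are at most $2(r+1)\leq2\rho(X)+2$ of them.

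(iv) \emph{The area.} Let $t=t_{i-1}$ and $u=t_i$. By (\ref{system}), both $Z_t$ and $Z_u$ are orthogonal to $N_u-N_t$. Hence
$$
Z_t^2-Z_u^2=(Z_t+Z_u)\cdot\big((u-t)C+N_u-N_t\big)=(u-t)(Z_t\cdot C+Z_u\cdot C).
$$
The right side is twice the area of the trapezoid of $\Delta(\alpha)$ over $[t,u]$. Summing over $i$, we get
$$
2\vol_{\mathbb{R}^2}(\Delta(\alpha))=Z_a^2-Z_s^2.
$$
By (i) and Lemma \ref{zariski}(ii), $Z_a^2=Z_0^2=\vol_X(\alpha)$. The class $Z_s$ is nef, and it is not big because $Z_s+N_s=\alpha-sC$ is not big. So $Z_s^2=0$ by Theorem \ref{nefvolume}, which completes the proof.
\end{proof}

\begin{rem}
In \cite{Den17}, $\Delta(\alpha)$ is also described using only K\"ahler currents with rational $c$, and our proofs cover that description too. The currents constructed in Proposition \ref{union} are of this kind. In Theorem \ref{comparison}, replace $\frac1m[\operatorname{div}\sigma]$ by $\frac{1-\delta}m[\operatorname{div}\sigma]+\delta T_0$ and let the rational number $\delta>0$ tend to $0$. Here $T_0\in c_1(L)$ is the sum of a K\"ahler form and an effective $\mathbb{Q}$-divisor, given by Kodaira's lemma.
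\end{rem}

\end{document}
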